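\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathcal E}
\newcommand{\qed}{\hfill\rule{0.5em}{0.5em}}
\begin{document}

\begin{center}
{\Large\bf Geometric sums, second order biasing, and best constants in R\'enyi's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The asymptotically best constant in the Wasserstein bound for the
exponential approximation of geometric sums, which Shevtsova and
Tselishchev placed between $1/4$ and $1$, is shown to equal
$(1-e^{-2})/2$. The same constant holds uniformly over all summand
distributions as the moment ratio tends to zero, and its analog is
found for every $L^r$ distance. The summands may take both signs and
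need only have two moments. In the Kolmogorov distance the bound holds
with the optimal constant $1$ for every value of the geometric
parameter. For summands which are not identically distributed, the
known Wasserstein constant $1$ cannot be improved.
\end{abstract}

\section{Introduction}

R\'enyi \cite{renyi} proved that a normalized sum of a geometric number
of independent, identically distributed (i.i.d.) positive variables is
approximately exponential when the expected number of terms is large.
The approximation is basic in queueing, reliability and ruin theory;
see \cite{kal} for an account of the applications and of the error
bounds.

To fix notation, let $X,X_1,X_2,\ldots$ be i.i.d.\ real variables with
nonzero mean and finite variance, scaled so that $EX=1$. Let $N$ be
independent of them, with $P(N=k)=pq^{k-1}$ for $k\ge1$, where $0<p<1$
and $q=1-p$. Set
$$
W=p\sum_{i=1}^N X_i,\qquad \mu=EX^2,\qquad \delta=p\mu ,
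$$
and note that $p\le\delta$. Write $F$ for the distribution function of
$W$, and $G(x)=(1-e^{-x})^+$ for that of a unit exponential variable
$\Ex$. The norms $\|F-G\|_1$ and $\|F-G\|_\infty$ are the Wasserstein
(Kantorovich) and Kolmogorov distances, and $\delta$ plays the role that
the Lyapunov ratio plays in the central limit theorem.

For non-negative summands Brown \cite{brown} obtained
$\|F-G\|_\infty\le\delta\max\{1,1/(2q)\}$. Wasserstein bounds of order
$\delta$ are given in \cite{kal} and, by Stein's method, in \cite{pr}.
Shevtsova and Tselishchev \cite{st} removed the sign restriction from
the Wasserstein bound and proved
\begin{equation}\label{st-bound}
\|F-G\|_1\le\delta .
\end{equation}
They also introduced the asymptotically best constant
$$
C_{\rm AB}=\sup_{X}\ \limsup_{p\to0}\frac{\|F-G\|_1}{\delta}
$$
and showed that $1/4\le C_{\rm AB}\le1$. To our knowledge its value has
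remained open. For the normal limit the corresponding problem was solved
by Esseen \cite{esseen} and Zolotarev \cite{zol}; see also \cite{gold}.

We prove that
\begin{equation}\label{answer}
C_{\rm AB}=\frac{1-e^{-2}}{2}=0.43233\ldots
\end{equation}
Theorem \ref{main} gives more: the inequality
$\|F-G\|_1\le(C_{\rm AB}+o(1))\delta$ holds as $\delta\to0$ uniformly in
$p$ and in the distribution of $X$, and there is a similar sharp result
in every $L^r$. Theorem \ref{fixed} identifies the limit of
$\|F-G\|_r/p$ for each fixed $X$. Expansions of $F$ for a fixed summand
distribution, under non-lattice and higher moment conditions, were
obtained in \cite{bg}. These cannot yield (\ref{answer}), since the
extremal distributions are arithmetic. The uniform statement must in
addition cover distributions which are nearly arithmetic, and those
whose second moment comes from rare large values.

We also obtain three results on absolute constants. Theorem
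\ref{kolmogorov} gives $\|F-G\|_\infty\le\delta$ for all $p$ and for
summands of either sign, with the best possible constant. Theorem
\ref{shifted} lowers the Wasserstein constant of \cite{st} from $1$ to
$2(\sqrt2-1)$ for sums of $N-1$ terms. Proposition \ref{nonid} shows that
the constant in (\ref{st-bound}) is optimal for summands with a common
mean but differing distributions, the generality in which it was proved.
We do not determine the best absolute constant in (\ref{st-bound}) for
i.i.d.\ summands; taking $X=1$ and $p\to1$ shows that it is at least
$2/e$.

In Section \ref{general} we express $F-G$ through a second order bias
transformation of $X$ and prove the bounds valid for all $p$. In Section
\ref{asymptotic} we magnify the error on the scale $\delta$, show that
it is asymptotically periodic, and compare it with a sawtooth function.
Section \ref{special} treats non-arithmetic, arithmetic and
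non-identically distributed summands.

\section{Bounds for General Summands}\label{general}

Let $X^\Box$ have distribution $y^2P(X\in dy)/\mu$, let $B$ be
independent of it with density $2(1-b)$ on $[0,1]$, and put
$X^{(2)}=BX^\Box$. By Taylor's formula,
\begin{equation}\label{bias}
Ef(X)-f(0)-f'(0)=\frac{\mu}{2}Ef''(X^{(2)})
\end{equation}
for all $f$ with bounded continuous second derivative. This is the order
two case of the product construction of Goldstein and Reinert \cite{gr},
in the form without orthogonality conditions found in \cite{pike} and
\cite{dobler}.

Let $\kappa$ be the density of $pX^{(2)}$. It is a mixture of triangular
densities, and is monotone on each half line. Let
$W_0=p\sum_{i=1}^{N-1}X_i$, with distribution $P_0$ and distribution
function $F_0$. With $X$ independent of $W_0$,
\begin{equation}\label{renew}
W=_dW_0+pX\qquad\mbox{and}\qquad F_0(x)=p{\bf 1}(x\ge0)+qF(x).
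\end{equation}
Lastly, put $\rho=\kappa*P_0$ and $e_a(x)=a^{-1}e^{-x/a}{\bf 1}(x>0)$.

\begin{theorem}\label{identity}
For almost every $x$,
\begin{align}
F_0(x)-G(x/q)&=\frac{\delta}{2}(\rho-\rho*e_q)(x),\label{id0}\\
F(x)-G(x)&=\frac{\delta}{2q}(\rho-\rho*e_q)(x)+e_1(x)-e_q(x).\label{id1}
\end{align}
\end{theorem}

\noindent{\bf Proof.} Let $\chi$, $v$ and $w$ be the characteristic
functions of $pX$, $pX^{(2)}$ and $W_0$. By (\ref{bias}),
$\chi(t)=1+ipt-p\delta t^2v(t)/2$. Since $w=p/(1-q\chi)$,
$$
w(t)-\frac1{1-iqt}=-\frac{q\delta t^2}{2}\,\frac{v(t)w(t)}{1-iqt}.
$$
The left side of (\ref{id0}) is integrable, and its Fourier transform is
the last expression divided by $-it$, that is,
$$
\frac\delta2\,v(t)w(t)\left(1-\frac1{1-iqt}\right).
$$
This proves (\ref{id0}). Equation (\ref{id1}) follows from
(\ref{renew}), as $G(x/q)=1-qe_q(x)$ for $x>0$. \qed

\begin{theorem}\label{kolmogorov}
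For all $p\in(0,1)$ and $x\in\R$,
$$
-\frac{\delta+p}{2}\le F(x)-G(x)\le\delta .
$$
In particular $\|F-G\|_\infty\le\delta$, and the constant $1$ in this
inequality is optimal.
\end{theorem}

The upper bound uses the Jensen inequality argument known for
non-negative summands, see \cite{kal}, together with Daley's extension
\cite{daley} of Lorden's inequality. The latter states that the partial
sums $S_k$ of i.i.d.\ real variables with mean $1$ and second moment
$\mu$ satisfy
\begin{equation}\label{daley}
\sum_{k\ge0}P(S_k\le y)\le y+\mu\qquad\mbox{for all $y\ge0$.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{kolmogorov}.} For $x<0$ we have
$0\le F(x)-G(x)\le F(0)$, so it suffices to take $x\ge0$. Let $M$ be the
number of $k\ge1$ with $pS_k\le x$. As $P(N=k)$ decreases in $k$, the
conditional probability of $W\le x$ given the summands is at most
$1-q^M$. Jensen's inequality, (\ref{daley}) and $-\log q\le p/q$ give
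\begin{equation}\label{jensen}
1-F(x)\ge q^{(x+\delta-p)/p}\ge u,\qquad\mbox{where }u=e^{-(x+\delta-p)/q}.
\end{equation}
Since $u^q\le p+qu$,
$$
F(x)-G(x)\le\left(e^{-x}-e^{-(x+\delta-p)}\right)+(u^q-u)\le(\delta-p)+p=\delta .
$$

For the lower bound let $f(w)=\min(e^{w-x},1)$. The function
$f(w)-w^2/2$ is concave, ${\rm Var}(pX)=p(\delta-p)$ and $e^p-1\le p/q$,
so
$$
Ef(w+pX)\le f(w+p)+\frac{p(\delta-p)}2
\le f(w)+\frac pq f(w){\bf 1}(w\le x)+\frac{p(\delta-p)}2 .
$$
By (\ref{renew}), $Ef(W_0+pX)-Ef(W_0)=(p/q)(Ef(W_0)-e^{-x})$. Combining
the two relations yields $P(W_0>x)\le e^{-x}+(\delta-p)/2$, and the lower
bound follows from $P(W>x)\le P(W_0>x)+p$.

When $X=1$ we have $\delta=p$ and $W\ge p$, so
$\|F-G\|_\infty\ge1-e^{-\delta}$. Letting $p\to0$ shows optimality. \qed

\medskip
Theorem \ref{kolmogorov} with (\ref{renew}), and equation (\ref{id0})
with $\|G(\cdot/q)-G\|_1=p$, show respectively that
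\begin{equation}\label{apriori}
\|F_0-G\|_\infty\le2\delta\qquad\mbox{and}\qquad\|F_0-G\|_1\le2\delta .
\end{equation}

For the mean one variable $W_0/q$, equation (\ref{id0}) gives the
Wasserstein bound $\delta/q$ of \cite{st}. The tail bound (\ref{jensen})
allows an improvement for all $p$.

\begin{theorem}\label{shifted}
For all $p\in(0,1)$,
$$
\|F_0(q\,\cdot)-G\|_1\le2(\sqrt2-1)\,\delta/q .
$$
If $X\ge0$, the constant may be replaced by $2\log(3/2)$.
\end{theorem}

\noindent{\bf Proof.} Let $\epsilon=\delta/q$, $D(y)=F_0(qy)-G(y)$ and
$H(y)=\int_{-\infty}^yD$. With $\tilde\rho(y)=q\rho(qy)$, equation
(\ref{id0}) gives $H=\epsilon\,\tilde\rho*e_1/2$ and
$D+H=\epsilon\tilde\rho/2$. Hence $H\ge0$, $\int H=\epsilon/2$ and
$D\ge-H$. By (\ref{renew}) and the first inequality in (\ref{jensen}),
$1-F_0(qy)\ge e^{-y-\epsilon}$ for $y\ge0$. Therefore
$D(y)\le\epsilon e^{-y}$ for $y\ge0$, and $0\le D(y)\le\epsilon$ for
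$y<0$.

Put $g(y)=e^yH(y)/\epsilon$ for $y\ge0$, and $t=g(0)$. Then
$D=\epsilon e^{-y}(g'-g)$ and $0\le g'\le1+g$, so convexity gives
$(g'-g)^+\le g'/(1+g)$. Since $H(-y)\ge\epsilon(t-y)$ for $y\ge0$, and
$g$ is non-decreasing,
$$
t\le Eg(\Ex)=\frac1\epsilon\int_0^\infty H\le\frac{1-t^2}2 .
$$
In particular $t\le\sqrt2-1$. Using $\int D=0$, integration by parts and
Jensen's inequality,
$$
\frac{\|D\|_1}{2\epsilon}=\frac1\epsilon\int D^+
\le t+\int_0^\infty\frac{e^{-y}g'(y)}{1+g(y)}\,dy
\le t-\log(1+t)+\log\frac{3-t^2}2 .
$$
The right side increases on $[0,\sqrt2-1]$, from $\log(3/2)$ to
$\sqrt2-1$. When $X\ge0$ we have $t=0$. \qed

\section{Asymptotically Exact Constants}\label{asymptotic}

For $1\le r<\infty$ and $U$ uniform on $[0,1]$, define
$$
\Gamma_r(d,c)=\left(\int_0^\infty e^{-rx}\,
E\left|d\left(U-\tfrac12\right)+c(1-x)\right|^rdx\right)^{1/r},
\qquad C_r=\Gamma_r(1,\tfrac12).
$$
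The function $\Gamma_r$ is a norm on $\R^2$. It is even in each
argument, by the symmetry of $U-1/2$, and so is non-decreasing in $|d|$
and in $|c|$. Since $E|U-t|=\frac12-t+t^2-((t-1)^+)^2$ for $t\ge0$,
$$
C_1=E|U-\Ex/2|=\frac{1-e^{-2}}2 .
$$
Similarly $C_2=\sqrt{5/48}$.

\begin{theorem}\label{main}
For every $1\le r<\infty$,
$$
\lim_{\epsilon\downarrow0}\ \sup\ \frac{\|F-G\|_r}{\delta}=C_r,
$$
where the supremum is over all $p\in(0,1)$ and all distributions of $X$
with $EX=1$ and $\delta=pEX^2\le\epsilon$.
\end{theorem}

The span of $X$ is the largest $\tau>0$ with $P(X\in\tau\Z)=1$. If there
is no such number we call $X$ non-arithmetic and set $\tau=0$.

\begin{theorem}\label{fixed}
If the distribution of $X$ is fixed and has span $\tau$, then for
$1\le r<\infty$,
$$
\lim_{p\to0}\frac{\|F-G\|_r}{p}=\Gamma_r\left(\tau,\frac\mu2-1\right).
$$
\end{theorem}

For $X=1$ the limit in Theorem \ref{fixed} is $\Gamma_r(1,-1/2)=C_r$.
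The two theorems therefore imply (\ref{answer}), and in Theorem
\ref{main} only the upper bound needs a separate proof.

For the rest of this section, consider any sequence of parameters $p_n$
and summand distributions with $\delta_n\to0$. The index $n$ is mostly
suppressed, and limits are taken as $n\to\infty$. Put
$\eta=X/\mu=pX/\delta$, so that $\mu E\eta=\mu E\eta^2=1$, and let
$$
K_n(dy)=\mu y^2P(\eta\in dy)
$$
be the distribution of $X^\Box/\mu$. Passing to a subsequence, we may
assume that
$$
K_n\to K\ \mbox{vaguely},\qquad
K_n[-\delta^{-1/2},\delta^{-1/2}]\to a,\qquad p/\delta\to\beta .
$$
Clearly $K(\R)\le a\le1$. Let $L$ be the L\'evy process with generator
$$
A\varphi=\varphi'+\int T_y\varphi\,K(dy),\qquad
T_y\varphi(z)=\frac{\varphi(z+y)-\varphi(z)-y\varphi'(z)}{y^2},
$$
where $T_0\varphi=\varphi''/2$. This is Kolmogorov's representation of a
process with $EL_1=1$ and ${\rm Var}(L_1)=K(\R)$. Let $\Lambda$ be the
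closed subgroup of $\R$ generated by the supports of the variables $L_t$,
$t>0$. Either $\Lambda=d\Z$ for some $d>0$, or $\Lambda=\R$, in which
case we put $d=0$.

\begin{lemma}\label{parameters}
We have $d\le a$ and $\beta\le a$.
\end{lemma}

\noindent{\bf Proof.} If $d>0$, then $L$ is a compound Poisson process
whose L\'evy measure $\nu$ is carried by $d\Z$, and
$1=\int y\,d\nu\le d^{-1}\int y^2d\nu\le a/d$. Next, with
$R=\delta^{-1/2}>1$, we have $\mu E[|\eta|;|\eta|>R]\le1/R$. By the
Cauchy--Schwarz inequality,
$$
(1-1/R)^2\le\left(\mu E[\eta;|\eta|\le R]\right)^2\le\mu K_n[-R,R].
$$
Divide by $\mu=\delta/p$ and pass to the limit. \qed

\medskip
We now separate the oscillating part of the error. Let
$$
j(x)=(e_1-e_1*e_1)(x)=(1-x)e^{-x}{\bf 1}(x>0),
$$
and define $Z_n$ by
\begin{equation}\label{defZ}
\frac{F-G}{\delta}=Z_n+\frac12\,\kappa*j-\beta j .
\end{equation}
By Theorem \ref{kolmogorov}, $|Z_n|\le5/2$. Write
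$\kappa=\kappa_1+\kappa_2$, where $\kappa_1$ is the contribution of the
event $|X^\Box/\mu|\le\delta^{-1/2}$. Then $\kappa_1$ is supported in
$[-\sqrt\delta,\sqrt\delta]$, and its mass tends to $a$.

\begin{lemma}\label{tight}
We have $Z_n-(\rho-\kappa*e_1)/2\to0$ in $L^1$ and in $L^\infty$.
Moreover, for every compact interval $J\subset(0,\infty)$,
\begin{equation}\label{tails}
\limsup\int_{\R\setminus J}|Z_n|\le P(\Ex\notin J).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By (\ref{id1}), the difference in the first claim
equals
$$
\frac p\delta(F-G)+\frac12\,\kappa*(e_1*e_1-P_0*e_q)
+\left(\frac q\delta(e_1-e_q)+\beta j\right).
$$
In both norms $(e_q-e_1)/p\to j$, so the last term tends to zero. The
first term is $O(p)$, by (\ref{id1}) and Theorem \ref{kolmogorov}. The
middle term is $O(\delta)$, by (\ref{apriori}) and
$$
P_0*e_q-e_1*e_1=P_0*(e_q-e_1)+(F_0-G)-(F_0-G)*e_1 .
$$

The function $\kappa_2$ is a mixture, of total weight at most one, of the
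densities of $\delta yB$ with $|y|>\delta^{-1/2}$. Each of these has
total variation $4/(\delta|y|)\le4\delta^{-1/2}$. Integrating by parts,
$$
\|\kappa_2*P_0-\kappa_2*e_1\|_1\le4\delta^{-1/2}\|F_0-G\|_1\le8\sqrt\delta .
$$
Since $W_0$ converges to $\Ex$ in distribution, the integrals of
$\kappa_1*P_0$ and of $\kappa_1*e_1$ over $\R\setminus J$ each have upper
limit at most $P(\Ex\notin J)$. This proves (\ref{tails}). \qed

\medskip
The next lemma is the main step. It uses the theorem of Choquet and Deny
\cite{cd}: if $u$ is bounded and continuous on $\R$ and
$Eu(z+\xi)=u(z)$ for all $z$, then every point in the support of $\xi$ is
a period of $u$.

\begin{lemma}\label{local}
Let $\ell=d$ if $d>0$, and $\ell=1$ otherwise. For every $x>0$ and
$b\in\R$,
\begin{equation}\label{localbound}
\limsup\frac1\ell\int_0^\ell|Z_n(x+\delta z)+b|^r\,dz
\le E\left|de^{-x}\left(U-\tfrac12\right)+b\right|^r .
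\end{equation}
If $d=0$, or if $P(W\in\delta d\,\Z)=1$ for every $n$, then the limit
exists and equality holds.
\end{lemma}

\noindent{\bf Proof.} Put $\zeta_n(z)=Z_n(x+\delta z)$, and define
measures $m_n$ by
$$
m_n(I)=\delta^{-1}P(W\in x+\delta I).
$$
By Theorem \ref{kolmogorov},
\begin{equation}\label{transl}
m_n(I)\le|I|+2\qquad\mbox{for every interval $I$.}
\end{equation}
Every subsequence thus has a further subsequence along which $m_n\to m$
vaguely and $\zeta_n(0)$ converges. It is enough to prove the lemma along
such a subsequence.

As $\kappa$ is a probability density which is monotone on each half line,
$\kappa(y)\le1/|y|$. The function $j$ has a unit jump at zero, and its
derivative elsewhere is bounded by $2$. Hence
$|(\kappa*j)'(y)|\le1/|y|+2$ almost everywhere. It follows from
(\ref{defZ}) that, for fixed $z<z'$,
$$
\zeta_n(z')-\zeta_n(z)=m_n(z,z']-e^{-x}(z'-z)+o(1).
$$
Taking one more subsequence by Helly's theorem, $\zeta_n$ converges
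boundedly and almost everywhere to a function $\zeta$ with distributional
derivative
\begin{equation}\label{derivative}
\zeta'=m-e^{-x}dz .
\end{equation}
For $T>0$, the integral of $\rho-\kappa*e_1$ over $[x,x+\delta T]$ is an
increment of $\kappa*(F_0-G)$, so by (\ref{apriori}) it is at most
$4\delta$ in absolute value. Lemma \ref{tight} now gives
\begin{equation}\label{meanzero}
\left|\int_0^T\zeta(z)\,dz\right|\le2\qquad\mbox{for all $T>0$.}
\end{equation}

We show next that $m$ is invariant under $\Lambda$. Let
$\varphi\in C_c^\infty$ and $f(w)=\varphi((w-x)/\delta)$. Conditioning on
whether $N=1$ gives $Ef(W)=pEf(pX)+qEf(W+pX)$, with $X$ independent of
$W$. Therefore
\begin{align*}
m_n(\varphi')+\int m_n(T_y\varphi)\,K_n(dy)
&=\frac\mu\delta E[f(W+pX)-f(W)]\\
&=\frac1q\left(Ef(W)-Ef(pX)\right).
\end{align*}
The right side tends to zero, because $Ef(W)=O(\delta)$ by
(\ref{transl}), while $pX\to0$ in probability and the support of $f$
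shrinks to $x>0$. On the left side, $m_n(T_y\varphi)\to m(T_y\varphi)$
uniformly for $y$ in compact sets, since the functions $T_y\varphi$ then
have a common compact support and depend continuously on $y$ in the
supremum norm. Also, (\ref{transl}) gives
$|m_n(T_y\varphi)|\le C_\varphi/|y|$ for $|y|\ge1$, and the same holds for
$m$. The vague convergence of $K_n$ therefore yields $m(A\varphi)=0$.

The function $u(z)=\int\varphi(z+w)\,m(dw)$ is bounded, with bounded
derivatives of all orders. Applying the last identity to translates of
$\varphi$ shows that $Au=0$, so $Eu(z+L_t)=u(z)$ by Dynkin's formula. By
the Choquet--Deny theorem, every element of $\Lambda$ is a period of $u$.
As $\varphi$ is arbitrary, $m$ is invariant under $\Lambda$.

For $y\in\Lambda$, equation (\ref{derivative}) now shows that
$\zeta(z+y)-\zeta(z)$ is almost everywhere constant, and the constant is
zero because $\zeta$ is bounded. If $d=0$, then $\zeta$ is constant, and
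vanishes by (\ref{meanzero}). This proves the lemma in that case.

If $d>0$, then $\zeta$ has period $d$ and, by (\ref{meanzero}), mean
zero. From (\ref{derivative}) we get $m[0,d)=de^{-x}$ and, with braces
denoting the fractional part,
$$
\zeta(z)=\int_{[0,d)}\left(\frac12-\left\{\frac{z-w}d\right\}\right)m(dw)
\quad\mbox{almost everywhere,}
$$
since the two sides have the same derivative and the same mean. Thus
$\zeta$ is an average of translates of the sawtooth
$de^{-x}(\frac12-\{z/d\})$, and Jensen's inequality gives
(\ref{localbound}). If $W\in\delta d\,\Z$ almost surely, then each $m_n$,
and hence $m$, is carried by a coset of $d\Z$. In that case $\zeta$ is a
single translate of the sawtooth, and equality holds. \qed

\medskip
\noindent{\bf Proof of Theorems \ref{main} and \ref{fixed}.} Fix
$c\in\R$ and a compact interval $J\subset(0,\infty)$. Since the $Z_n$ are
uniformly bounded and $j$ is Lipschitz on $(0,\infty)$,
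$$
\int_J|Z_n+cj|^r
=\int_J\frac1\ell\int_0^\ell|Z_n(x+\delta z)+cj(x)|^r\,dz\,dx+O(\delta).
$$
Apply Lemma \ref{local} with $b=cj(x)$, and Fatou's lemma for upper
limits. By (\ref{tails}) and the boundedness of $Z_n$, the contribution of
$\R\setminus J$ vanishes as $J$ increases to $(0,\infty)$. Hence
\begin{equation}\label{global}
\limsup\|Z_n+cj\|_r\le\Gamma_r(d,c).
\end{equation}
In the equality cases of Lemma \ref{local}, dominated convergence shows
in the same way that $\|Z_n+cj\|_r\to\Gamma_r(d,c)$.

By continuity of translation in $L^r$ we have $\kappa_1*j\to aj$, and by
Young's inequality $\limsup\|\kappa_2*j\|_r\le(1-a)\|j\|_r$. From
(\ref{defZ}) and (\ref{global}),
$$
\limsup\frac{\|F-G\|_r}\delta
\le\Gamma_r\left(d,\frac a2-\beta\right)+(1-a)\,\Gamma_r\left(0,\frac12\right).
$$
Lemma \ref{parameters} gives $d\le a$ and $|a/2-\beta|\le a/2$, so the
right side is at most $aC_r+(1-a)C_r=C_r$. Every sequence with
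$\delta_n\to0$ has a subsequence to which this argument applies, which
proves the upper bound in Theorem \ref{main}.

Now let the distribution of $X$ be fixed. Then $K_n=K$, $a=1$ and
$\beta=1/\mu$. The process $L$ is compound Poisson with rate $\mu$ and
jumps distributed as $X/\mu$, so $d=\tau/\mu$. If $\tau>0$, then $W$ takes
values in $p\tau\Z=\delta d\,\Z$. We are therefore in an equality case of
Lemma \ref{local}, and
$$
\frac{\|F-G\|_r}{p\mu}\to\Gamma_r\left(\frac\tau\mu,\frac12-\frac1\mu\right).
$$
This proves Theorem \ref{fixed}, and with it the lower bound in Theorem
\ref{main}. \qed

\medskip
The same proof applies to sums of $N-1$ terms. Comparing (\ref{id0}) with
(\ref{id1}) shows that the only change is the absence of the term
$-\beta j$ from (\ref{defZ}). Thus Theorem \ref{main} holds for $W_0/q$
with the same constants, and the limit in Theorem \ref{fixed} becomes
$\Gamma_r(\tau,\mu/2)$.

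\section{Special Summand Distributions}\label{special}

We now take $r=1$, and write $c=\mu/2-1$ in Sections \ref{nonarith} and
\ref{arith}.

\subsection{Non-arithmetic Summands}\label{nonarith}

When $\tau=0$, Theorem \ref{fixed} and $E|\Ex-1|=2/e$ give
$$
\lim_{p\to0}\frac{\|F-G\|_1}{p}=\frac{|\mu-2|}{e}.
$$
The supremum of $|\mu-2|/\mu$ over $\mu>1$ is one, so the asymptotically
best constant for non-arithmetic summands is $1/e=0.36787\ldots$

\subsection{Arithmetic Summands}\label{arith}

When $\tau>0$ we have
$E|\tau(U-\frac12)+y|=|y|+\tau^{-1}((\tau/2-|y|)^+)^2$. Taking
$y=c(1-\Ex)$ and integrating gives, with $s=\tau/(2|c|)$,
$$
\lim_{p\to0}\frac{\|F-G\|_1}{p}=
\begin{cases}
\dfrac{2|c|}{e}\,\dfrac{\sinh s}{s}, & s\le1,\\[3mm]
\dfrac\tau4+\dfrac{c^2}{\tau}\left(1-2e^{-1-s}\right), & 1\le s\le\infty .
\end{cases}
$$
The constant $C_{\rm AB}$ is attained at $X=1$. It is also approached
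when $X$ takes only the values $0$ and $\mu$ and $\mu\to\infty$, since then
$\tau=\mu$ and $c/\mu\to1/2$. In the notation of Section
\ref{asymptotic}, these are the two endpoints $\beta=1$ and $\beta=0$ of
the case $d=a=1$.

\subsection{Non-identically Distributed Summands}

For independent summands with $EX_i=1$ for all $i$, inequality
(\ref{st-bound}) is proved in \cite{st} with $\delta=pEX_N^2$. In this
class no smaller constant is possible, even asymptotically, so the
hypothesis of a common distribution cannot be dropped from Theorem
\ref{main}.

\begin{proposition}\label{nonid}
For every $\epsilon>0$ there exist $p$ and independent non-negative mean
one variables $X_i$ such that $\delta=pEX_N^2<\epsilon$ and
$\|F-G\|_1>(1-\epsilon)\delta$.
\end{proposition}

\noindent{\bf Proof.} Fix $b,\lambda>0$ and a positive integer $k$, and
let $p\to0$. For $i\le k$, let $X_i$ equal $b/p$ with probability $p/b$
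and zero otherwise. For $i>k$, let $X_i=1$. Then
$\delta=p(kb+1)+O(p^2)$.

With $\gamma=(e^{-\lambda b}-1+\lambda b)/b$, we have
$Ee^{-\lambda pX_i}=e^{-\lambda p}(1+\gamma p+O(p^2))$ for $i\le k$. As
$P(N<k)=O(p)$ and $Ee^{-\lambda pN}=p/(e^{\lambda p}-q)$,
\begin{align*}
Ee^{-\lambda W}&=(1+k\gamma p)Ee^{-\lambda pN}+O(p^2)\\
&=\frac1{1+\lambda}
+p\left(\frac{k\gamma}{1+\lambda}-\frac{\lambda^2}{2(1+\lambda)^2}\right)+O(p^2).
\end{align*}
On the other hand, since $W\ge0$ and $EW=1$,
$$
Ee^{-\lambda W}-\frac1{1+\lambda}
=\lambda\int_0^\infty\left(e^{-\lambda x}-\tfrac12\right)(F-G)(x)\,dx
\le\frac\lambda2\|F-G\|_1 .
$$
Hence
$$
\liminf_{p\to0}\frac{\|F-G\|_1}\delta
\ge\frac{2}{\lambda(kb+1)}\left(\frac{k\gamma}{1+\lambda}-\frac12\right).
$$
Letting $k\to\infty$ and then $b\to0$, the right side tends to
$\lambda/(1+\lambda)$, which is arbitrarily close to one for large
$\lambda$. \qed

\end{document}
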